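\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Roberts' Theorem for Percentage Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobzinski, Oren and Vondr\'ak showed that when players pay a percentage of their value, every incentive compatible mechanism for unrestricted positive valuations with at least three outcomes maximizes a weighted Nash Social Welfare. Their proof is a reduction to Roberts' theorem, which holds all of the difficulty.

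We give a short proof from first principles. We measure by how much one alternative beats another, and prove two inequalities about these margins. Around a pair of alternatives they sum to at most zero, by incentive compatibility. Around a triangle they sum to at least zero, because some alternative has to win. Both inequalities are therefore equalities, and this makes the margins affine. The argument works for any set of alternatives, and it also proves Roberts' theorem itself.
\end{abstract}

\section{Introduction}

What a planner can achieve with strategic players depends on how the players are charged. With ordinary prices, the VCG mechanism maximizes the sum of the values, and Roberts \cite{Rob79} proved that on an unrestricted domain nothing essentially different is possible. Dobzinski, Oren and Vondr\'ak \cite{DOV} found the same picture for the product of the values, when each player is charged a fraction of her value for the outcome. The product can be maximized, and only its weighted variants can.

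The first half of this picture is a short calculation. The second half, the characterization, is the theorem that we reprove here. It is obtained in \cite{DOV} by taking logarithms and quoting Roberts' theorem. A complete proof along that route consists of the reduction together with a proof of Roberts' theorem, and the known proofs of the latter have many stages. Our goal is to replace this entire chain by one elementary argument that quotes no theorem.

\subsubsection*{The Model}

\paragraph{The setup.} There are $n$ players and a set $\cA$ of alternatives, which may be infinite. Player $i$ holds a valuation $v_i:\cA\to\R_{\geq 0}$ from a class $\cV$, and $v=(v_1,\ldots,v_n)$ is called an instance. A mechanism $(f,p)$ assigns to each instance an alternative $f(v)$ and fees $p_i(v)\in[0,1)$. The \emph{unrestricted positive domain} is the class of all functions $\cA\to\R_{>0}$.

\paragraph{Incentive compatibility.} Player $i$ keeps a $1-p_i$ fraction of her value. The mechanism is \emph{incentive compatible in the percentage fee model}, and $f$ is \emph{implementable}, if for all $i$, $v_i$, $v'_i$ and $v_{-i}$,
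\begin{equation}\label{eq:ic}
(1-p_i(v_i,v_{-i}))\cdot v_i(f(v_i,v_{-i}))\;\geq\;(1-p_i(v'_i,v_{-i}))\cdot v_i(f(v'_i,v_{-i})).
\end{equation}

\paragraph{Nash social welfare.} The Nash Social Welfare of an alternative $a$ is $(\prod_i v_i(a))^{1/n}$.

\subsubsection*{Our Result: A Direct Proof of the Characterization}

In Subsection \ref{subsec:char} we prove the following theorem of \cite{DOV}.

\begin{theorem*}
Suppose that $f$ is implementable in the percentage fee model on the unrestricted positive domain and takes at least three values. Then there are constants $\alpha_a$ and $\beta_i$ such that $f(v)$ maximizes $\alpha_a\prod_i v_i(a)^{\beta_i}$ over $a\in\cA$ in every instance $v$.
\end{theorem*}

Our constants are non-degenerate: the $\beta_i$ are non-negative and sum to $1$, and $\alpha_a$ is positive on the image of $f$. We assume nothing about tie-breaking, neutrality, or the influence of individual players.

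The proof revolves around the \emph{margin} of $a$ over $b$. Roughly, this is the largest discount that can be applied to all players' values for $a$ at once, on a logarithmic scale, without ruling out that $a$ wins against $b$. Incentive compatibility implies that the margins of $a$ over $b$ and of $b$ over $a$ sum to at most zero. The margins around a triangle sum to at least zero, since otherwise we could build an instance in which every alternative loses. A triangle and its reversal together make up three pairs, so all these sums vanish. This is Cauchy's equation in disguise, and the margins are monotone, so they are affine.

It remains to compare this with the other proofs of Roberts' theorem that one could plug into \cite{DOV}. The closest are the two proofs of Lavi, Mu'alem and Nisan \cite{LMN09}. Their first proof, which streamlines Roberts' own, studies the sets $P(a,b)$ of value differences at which $a$ can win. It establishes rules for negating and adding these sets, translates each set along the all-ones direction, shows that the translates have a common interior, proves that this interior is convex, and applies a separation theorem. Their second proof works with numbers rather than sets. It derives cycle identities, and then additivity, for the thresholds at which a single player changes the outcome. However, such thresholds may be infinite, and that proof establishes a weaker theorem that assumes ``player decisiveness''.

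We take the all-ones direction from the first proof and the plan of cycle identities followed by additivity from the second. Our contribution is to notice that this combination removes the hard parts of both. All players together are always decisive, so the margins are finite with no extra assumption. A supremum does not depend on what happens at the boundary, so ties and interiors need no treatment. Finally, margin can be moved freely between the edges of a triangle, which gives the triangle inequality in a few lines and without any appeal to incentives. Convexity and separation disappear, and the whole proof constructs just two instances.

The other proofs that we know also need more structure. Dobzinski and Nisan \cite{DN09} analyze the prices offered to the players and pass from two players to many by induction. Mishra and Sen \cite{MS12} construct a social welfare ordering for neutral rules, represent it by a supporting hyperplane, and then reduce the general case to the neutral one. Further proofs appear in \cite{JMM08,Voh11}. Carbajal, McLennan and Tourky \cite{CMT13} obtain finer results that cover restricted domains and infinite sets of alternatives, so we claim no novelty for the generality of the statement.

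Two of our ingredients are classical, and we prove both in full. Lemma \ref{lem:reversal} is the usual consequence of Roberts' ``positive association of differences'' \cite{Rob79,LMN09}. Lemma \ref{lem:affine} is a standard reduction to Cauchy's equation, of a kind long used in aggregation theory \cite{ANW84}. Feys \cite{Fey26} recently applied the same reduction to pairwise aggregators for automated market makers.

\section{Implementability with Percentage Fees}

For completeness, we first recall why the Nash Social Welfare can be maximized. We then turn to the characterization, whose proof is independent of this fact. The single-parameter and computational results of \cite{DOV} are not considered here.

\subsection{Implementing the Nash Social Welfare}

The mechanism below is the multiplicative VCG mechanism of \cite{DOV}, which builds on Cole, Gkatzelis and Goel \cite{CGG13}. Nothing in this subsection is new.

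\begin{theorem}[\cite{DOV}]
Let $f$ maximize the Nash Social Welfare on $\cV^n$. Assume either that all valuations are positive, or that some alternative $\mathit{null}$ has value $0$ under every valuation and is chosen by $f$ whenever the optimum is $0$. Then $f$ is implementable.
\end{theorem}

\begin{proof}
Fix $i$ and $v_{-i}$. Let $W(a)=\prod_{j\neq i}v_j(a)$ and $W^*=\sup_a W(a)$. This is finite, since each $v_j$ attains its maximum at $f(v_j,\ldots,v_j)$. Suppose that the report $v'_i$ leads to the outcome $b$. If $v'_i(b)W(b)>0$, charge the fee $1-W(b)/W^*\in[0,1)$. Otherwise $b=\mathit{null}$, and we charge $0$. If $W^*=0$, every report yields profit $0$. If $W^*>0$, the profit under the true valuation $v_i$ is $v_i(b)W(b)/W^*$ in both cases, and the truthful report maximizes it.
\end{proof}

\subsection{The Characterization: Pairs and Triangles}\label{subsec:char}

\begin{theorem}[the analog of Roberts' theorem \cite{DOV}]\label{thm:main}
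Let $(f,p)$ be incentive compatible in the percentage fee model on the unrestricted positive domain. Let $\cR$ be the image of $f$, and assume that $|\cR|\geq 3$. Then there are $\beta_1,\ldots,\beta_n\geq 0$ with $\sum_i\beta_i=1$, and constants $\alpha_a\geq 0$ that are positive exactly for $a\in\cR$, such that in every instance $v$,
\[
f(v)\in\arg\max_{a\in\cA}\ \alpha_a\prod_{i=1}^n v_i(a)^{\beta_i}.
\]
\end{theorem}

We describe an instance by the vectors $x_a=(\log v_1(a),\ldots,\log v_n(a))$, one for each alternative, and write $f(x)$ for its outcome. Every family $x=(x_a)_{a\in\cA}$ of vectors in $\R^n$ is an instance. We write $u\leq w$ and $u\ll w$ for weak and strict inequality in every coordinate, and $\one$ for the all-ones vector.

The first lemma says that the outcome cannot move from $a$ to $b$ when every player has become more favorable to $a$ relative to $b$. It is our only use of incentive compatibility.

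\begin{lemma}\label{lem:reversal}
There are no instances $x,y$ with $f(x)=a$, $f(y)=b\neq a$ and $x_a-x_b\ll y_a-y_b$.
\end{lemma}

\begin{proof}
Given such $x$ and $y$, we build an instance $z$ with
\[
z_a-z_c\gg x_a-x_c\quad\text{for all }c\neq a,
\qquad\qquad
z_b-z_c\gg y_b-y_c\quad\text{for all }c\neq b.
\]
To do so, let $z_b=0$, let $z_a$ be the midpoint of $x_a-x_b$ and $y_a-y_b$, and take each remaining $z_c$ low enough for the two conditions that involve it.

Now move from $x$ to $z$, one player at a time. Suppose that the switch of player $i$ from $v_i$ to $v'_i$ changes the outcome from $a$ to some $c\neq a$, and let $q$ and $q'$ be her fees before and after. Applying \eqref{eq:ic} to $v'_i$ and to $v_i$ gives
\[
\frac{v'_i(a)}{v'_i(c)}\;\leq\;\frac{1-q'}{1-q}\;\leq\;\frac{v_i(a)}{v_i(c)},
\]
which contradicts $z_a-z_c\gg x_a-x_c$. Hence $f(z)=a$. Moving from $y$ to $z$ gives $f(z)=b$ in the same way, a contradiction.
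\end{proof}

\begin{definition}
For distinct $a,b\in\cR$ and $u\in\R^n$, the \emph{margin} of $a$ over $b$ at $u$ is
\[
h_{ab}(u)=\sup\{\,t\in\R:\ \text{some instance $x$ has $f(x)=a$ and } x_a-x_b\leq u-t\one\,\}.
\]
\end{definition}

The set is non-empty because $a\in\cR$. Two properties are immediate from the definition:
\begin{gather}
h_{ab}\text{ is non-decreasing, and } h_{ab}(u+t\one)=h_{ab}(u)+t \text{ for all } t\in\R;\label{eq:shift}\\
\text{if } f(x)=a, \text{ then } h_{ab}(x_a-x_b)\geq 0.\label{eq:win}
\end{gather}

\begin{lemma}[pairs]\label{lem:pair}
The margins are finite, and $h_{ab}(u)+h_{ba}(-u)\leq 0$ for all distinct $a,b\in\cR$ and $u\in\R^n$.
\end{lemma}

\begin{proof}
Take $t$ and $s$ from the sets that define $h_{ab}(u)$ and $h_{ba}(-u)$, with witnesses $x$ and $y$. If $t+s>0$, then
\[
x_a-x_b\;\leq\; u-t\one\;\ll\; u+s\one\;\leq\; y_a-y_b,
\]
contrary to Lemma \ref{lem:reversal}. So $t+s\leq 0$ always. As both sets are non-empty, both suprema are finite and their sum is at most $0$.
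\end{proof}

\begin{lemma}[triangles]\label{lem:triangle}
For all distinct $a,b,c\in\cR$ and all $x_a,x_b,x_c\in\R^n$,
\[
h_{ab}(x_a-x_b)+h_{bc}(x_b-x_c)+h_{ca}(x_c-x_a)\geq 0.
\]
\end{lemma}

\begin{proof}
Suppose that the sum is $-3\varepsilon<0$. By \eqref{eq:shift}, the sum does not change when we shift one of the three vectors by a multiple of $\one$. Shift $x_b$ so that the first term is $-\varepsilon$, and then shift $x_c$ so that the second term is $-\varepsilon$. The third term is now $-\varepsilon$ as well.

Extend the three vectors to an instance $x$. For every other $d\in\cR$, use \eqref{eq:shift} to choose $x_d$ with $h_{da}(x_d-x_a)<0$, and for $d\notin\cR$ let $x_d=0$. Every alternative in $\cR$ now has a negative margin over some other alternative. By \eqref{eq:win}, none of them is $f(x)$, a contradiction.
\end{proof}

We now play the two lemmas against each other. Apply Lemma \ref{lem:triangle} to the same three vectors in the orders $a,b,c$ and $a,c,b$. Both sums are non-negative. Yet their six terms form three pairs, each with non-positive sum by Lemma \ref{lem:pair}. So both triangles and all three pairs sum to exactly $0$. Writing $u=x_a-x_b$ and $w=x_b-x_c$, we get
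\begin{equation}\label{eq:chain}
h_{ba}(-u)=-h_{ab}(u)
\qquad\text{and}\qquad
h_{ac}(u+w)=h_{ab}(u)+h_{bc}(w)
\end{equation}
for all distinct $a,b,c\in\cR$ and all $u,w\in\R^n$. Since $|\cR|\geq 3$, every pair lies in a triangle, so the first identity holds for every pair.

\begin{lemma}\label{lem:affine}
There are $\beta\in\R^n_{\geq 0}$ with $\sum_i\beta_i=1$ and real numbers $(\gamma_a)_{a\in\cR}$ such that $h_{ab}(u)=\beta\cdot u+\gamma_a-\gamma_b$ for all distinct $a,b\in\cR$ and $u\in\R^n$.
\end{lemma}

\begin{proof}
Fix $o\in\cR$, and let $\gamma_o=0$ and $\gamma_a=h_{ao}(0)$ for $a\neq o$. By \eqref{eq:chain}, $h_{ab}(0)=\gamma_a-\gamma_b$.

Let $L_{ab}(u)=h_{ab}(u)-h_{ab}(0)$, so that $L_{ac}(u+w)=L_{ab}(u)+L_{bc}(w)$. Taking $w=0$ gives $L_{ac}=L_{ab}$, and taking $u=0$ gives $L_{ac}=L_{bc}$. Thus either index can be changed freely, and any two of these functions agree: $L_{ab}=L_{ae}=L_{ce}=L_{cd}$ for $e\in\cR\setminus\{a,c\}$.

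The common function $L$ is additive. Hence $L(u)=\beta\cdot u$ for rational $u$, where $\beta_i$ is the value of $L$ at the $i$th unit vector. By \eqref{eq:shift}, $L$ is non-decreasing and $L(\one)=1$. Therefore $\beta\geq 0$ and $\sum_i\beta_i=1$, and squeezing $u$ between rational vectors gives $L(u)=\beta\cdot u$ for all $u\in\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f(x)=a$. By \eqref{eq:win} and Lemma \ref{lem:affine},
\[
\gamma_a+\beta\cdot x_a\;\geq\;\gamma_b+\beta\cdot x_b\qquad\text{for all } b\in\cR.
\]
Set $\alpha_b=\exp(\gamma_b)$ for $b\in\cR$ and $\alpha_b=0$ otherwise. Exponentiating shows that $\alpha_a\prod_i v_i(a)^{\beta_i}\geq\alpha_b\prod_i v_i(b)^{\beta_i}$ for every $b\in\cA$.
\end{proof}

The same argument proves Roberts' theorem for ordinary prices and unrestricted real valuations. Let $x_a=(v_1(a),\ldots,v_n(a))$, and replace the second display in the proof of Lemma \ref{lem:reversal} by $v'_i(a)-v'_i(c)\leq q-q'\leq v_i(a)-v_i(c)$, where $q$ and $q'$ are now the two prices. The remaining lemmas are unchanged, and they show that $f(x)$ maximizes $\gamma_a+\beta\cdot x_a$ over $\cR$.

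\section{Conclusion and Future Directions}

We derived the characterization of percentage fee mechanisms from one inequality for pairs and an opposite inequality for triangles. The richness of the domain enters through two constructions, those of Lemmas \ref{lem:reversal} and \ref{lem:triangle}. Each prescribes the values of two or three alternatives and pushes all other alternatives down.

In a combinatorial auction this cannot be done in general, since valuations are monotone and each player cares only about her own bundle. Is there a useful version of the margins in that setting? Even approximate forms of the two inequalities might help with a question raised in \cite{DOV}: whether hardness of approximating the Nash Social Welfare can be proved for all incentive compatible mechanisms, and not only for maximal-in-range ones.

\begin{thebibliography}{99}

\bibitem{ANW84}
J.~Acz\'el, C.~T. Ng and C.~Wagner.
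Aggregation theorems for allocation problems.
\emph{SIAM Journal on Algebraic and Discrete Methods} 5(1), 1984.

\bibitem{CMT13}
J.~C. Carbajal, A.~McLennan and R.~Tourky.
Truthful implementation and preference aggregation in restricted domains.
\emph{Journal of Economic Theory} 148:1074--1101, 2013.

\bibitem{CGG13}
R.~Cole, V.~Gkatzelis and G.~Goel.
Mechanism design for fair division: allocating divisible items without payments.
In \emph{EC}, 2013.

\bibitem{DN09}
S.~Dobzinski and N.~Nisan.
A modular approach to Roberts' theorem.
In \emph{SAGT}, LNCS 5814, pages 14--23, 2009.

\bibitem{DOV}
S.~Dobzinski, S.~Oren and J.~Vondr\'ak.
Fairness and incentive compatibility via percentage fees.
\emph{TheoretiCS}, Article 12, 2026. Preliminary version in EC 2023. arXiv:2402.14173.

\bibitem{Fey26}
F.~M.~V. Feys.
Fairness and strategy-proofness in automated market makers.
arXiv:2606.04959, 2026.

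\bibitem{JMM08}
P.~Jehiel, M.~Meyer-ter-Vehn and B.~Moldovanu.
Ex-post implementation and preference aggregation via potentials.
\emph{Economic Theory} 37:469--490, 2008.

\bibitem{LMN09}
R.~Lavi, A.~Mu'alem and N.~Nisan.
Two simplified proofs for Roberts' theorem.
\emph{Social Choice and Welfare} 32:407--423, 2009.

\bibitem{MS12}
D.~Mishra and A.~Sen.
Roberts' theorem with neutrality: a social welfare ordering approach.
\emph{Games and Economic Behavior} 75, 2012. arXiv:1003.1550.

\bibitem{Rob79}
K.~Roberts.
The characterization of implementable choice rules.
In J.-J. Laffont, editor, \emph{Aggregation and Revelation of Preferences}, pages 321--349. North-Holland, 1979.

\bibitem{Voh11}
R.~V. Vohra.
\emph{Mechanism Design: A Linear Programming Approach}.
Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
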